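# A short proof of the Yang–Zong theorem on multiple translative tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zong proved that parallelograms and centrally symmetric hexagons are the only convex domains that tile the plane by translations with multiplicity at most four, and that multiplicity five occurs for an octagon and a decagon. We give a short, self-contained proof by writing the multiplicity as a sum of $2\times2$ determinants. The same method shows that the least multiplicity attainable by a $2m$-gon has order $m^3$.

## 1. Introduction

Let $D\subset\mathbb R^2$ be a convex domain, that is, a compact convex set with nonempty interior. Let $X$ be a locally finite multiset. The tiles $D+x$, $x\in X$, form a *$k$-fold tiling* if every point outside their boundaries lies in exactly $k$ of them, where $k\ge1$. Equivalently, they form both a $k$-fold packing and a $k$-fold covering. Let $\tau(D)$ be the least such $k$, with $\tau(D)=\infty$ if there is none.

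If $\tau(D)<\infty$, then $D$ is a centrally symmetric polygon [4, 6]. The appendix gives a short proof of this standard fact.

**Theorem 1.** *Every centrally symmetric convex $2m$-gon $P$ with $m\ge4$ satisfies*
$$\tau(P)\ge\max(5,m).$$
*Hence $\tau(D)\ge5$ for every convex domain $D$ other than a parallelogram or a centrally symmetric hexagon. There are an octagon and a decagon with $\tau=5$.*

**Previous results.** The last two sentences are the main theorem of Yang and Zong [9], who had earlier treated lattice tilings [8]. They also proved $\tau(P)\ge m-1$ for even $m$ and $\tau(P)\ge m-2$ for odd $m$. Their proof studies "adjacent wheels" of tiles around a vertex. It requires separate case analyses of local configurations for octagons and decagons. Further arguments in [9, 11] give $\tau(P)\ge6$ for $m\ge6$. The later classification of five-fold tiles [10] builds on the same wheel lemmas. I know of no other proof of their theorem.

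**What is new.** The proof below uses no wheels, angle sums or lists of configurations. It also avoids Fourier analysis and the periodicity theorems of [5, 6]. We scale the tiling so that $k$ is the area of the tile, which is a sum of determinants. Each edge supplies either a period of $X$ or an arithmetic progression in $X$, and both force determinants to be at least $1$. Adding these bounds proves the theorem, with one extra observation each for odd $m$ and for $m=4$.

The resulting inequality contains all the lower bounds quoted above. The same lemmas also give the correct order of growth, for which I know only the earlier linear lower bounds.

**Theorem 2.** *For $m\ge4$, the minimum of $\tau(P)$ over all centrally symmetric convex $2m$-gons lies between $m^3/(256\pi)$ and $3m^3$.*

**Borrowed ingredients.** The edge balance (3) is due to Bolle [3] and Kolountzakis [5]. Lemma 1 strengthens a pointwise alternative of Yang [7, Lemma 3]. The linear relations between the vectors $e_i$ and $t_i$ appear in Liu [6]. The pigeonhole argument modulo a prime in Lemma 2 is familiar from counting slopes on a torus [1]. The two examples are Yang and Zong's.

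## 2. Three lemmas

Let $P+X$ be a $k$-fold tiling, where $P=-P$ is a convex $2m$-gon. Points of $X$ are always counted with multiplicity, and $f(x)\ge0$ denotes the multiplicity of $x\in\mathbb R^2$ in $X$.

**Scale the tiling so that $\operatorname{area}(P)=k$.** Choose $C$ so that $P$ lies within distance $C/2$ of the origin. Comparing areas shows that a rectangle $R$ with sides $a,b$ satisfies
$$(a-C)(b-C)\le\#(X\cap R)\le(a+C)(b+C),\tag{1}$$
the lower bound holding for $a,b\ge C$. Thus $X$ has density $1$.

List the vertices $v_i$ counterclockwise, with indices modulo $2m$, so that $v_{i+m}=-v_i$. Let $G_i$ be the edge from $v_i$ to $v_{i+1}$, and put
$$e_i=v_{i+1}-v_i,\qquad t_i=v_{i+1}+v_i,\qquad u_i=e_i+e_{i+1}=t_{i+1}-t_i.$$
The vector $t_i$ carries the opposite edge $G_{i+m}$ onto $G_i$.

Write $a\wedge b=\det(a,b)$. Triangulating the half $v_1v_2\dots v_{m+1}$ of $P$ from $v_1$ gives
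$$k=\sum_{1\le i<j\le m}e_i\wedge e_j,\tag{2}$$
and every term is positive.

Let $n_i(p)=\#\{x\in X:p\in G_i+x\}$, and let $\ell$ be a line parallel to $e_i$. Outside a discrete set, a point $p\in\ell$ lies on no tile edge transverse to $\ell$. Crossing $\ell$ at such a point, we leave $n_i(p)$ tiles and enter $n_{i+m}(p)$ tiles, or the reverse. Hence
$$n_i=n_{i+m}\quad\text{on $\ell$, outside a discrete set.}\tag{3}$$
Now move along $\ell$ in the direction $e_i$. At any point $p$, the function $n_i$ jumps by $f(p-v_i)-f(p-v_{i+1})$, and $n_{i+m}$ jumps by $f(p+v_{i+1})-f(p+v_i)$. The jumps agree, so for every $p\in\mathbb R^2$,
$$f(p+v_i)+f(p-v_i)\quad\text{is independent of }i.\tag{4}$$

Call $w$ a *period* if $f(x+w)=f(x)$ for all $x$. Call $w\ne0$ a *step* if $X$ contains a progression $x+\mathbb Zw$. Every nonzero period is a step.

**Lemma 1.** *For each $i$, either $t_i$ is a period or $e_i$ is a step.*

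*Proof.* Put $\Delta(x)=f(x)-f(x+t_i)$. Comparing the indices $i$ and $i+1$ in (4) at $p=x+v_{i+1}$ gives $\Delta(x+e_i)=\Delta(x)$. If $t_i$ is not a period, some $\Delta(x)$ is nonzero. If it is positive, $X$ contains $x+\mathbb Ze_i$. If it is negative, $X$ contains $x+t_i+\mathbb Ze_i$. ∎

**Lemma 2.** *The determinant of two periods is an integer. Among any five periods, some two have determinant divisible by $3$.*

*Proof.* The periods form a discrete group. If it lies in a line, there is nothing to prove. Otherwise it is a lattice, with basis $p,q$. Since $X$ has density $1$, the number $|p\wedge q|$ counts the points of $X$ in a fundamental cell, so it is an integer. This proves the first claim.

For the second, reduce coordinates in this basis modulo $3$. The plane $\mathbb F_3^2$ is the union of four lines through the origin, so two of the five vectors lie on the same line. ∎

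**Lemma 3.** *If a step $w$ is parallel to $e_i$, then $|w\wedge e_j|\ge1$ for every $e_j$ not parallel to $e_i$.*

*Proof.* Rotate so that $w$ is horizontal. Let $h_l$ be the second coordinate of $v_l$, and put $h=h_i\ne0$. Define the density of $X$ on the line at height $y$ by
$$\rho(y)=\lim_N\frac{\#\big(X\cap([-N,N]\times\{y\})\big)}{2N}.$$
The ratios are bounded by (1), and only countably many horizontal lines meet $X$. So a diagonal argument gives one sequence $N\to\infty$ along which all these limits exist. Also by (1), a fixed horizontal shift of the segment does not change the limit, and
$$\sum_{y\in I}\rho(y)\le|I|+C\quad\text{for every bounded interval }I.\tag{5}$$

Integrate (3), and sum (4), over the segment $[-N,N]\times\{y\}$. In the limit we get, for all $y$ and $l$,
$$\rho(y+h)=\rho(y-h),\qquad \rho(y+h_l)+\rho(y-h_l)=2\rho(y+h).\tag{6}$$

Since $w$ is a step, $\rho(y)\ge1/|w|$ for some $y$. By (5), a bounded interval contains only finitely many such $y$. As $\rho$ is periodic, it therefore attains a maximum $M\ge1/|w|$.

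Let $S=\{y:\rho(y)=M\}$. If $y+h\in S$, then (6) forces $y\pm h_l\in S$. Thus $S$ is closed under adding $\pm h_l-h$, and also under adding $2h$. It is therefore closed under adding
$$\delta=(h_{j+1}-h)+(-h_j-h)+2h=h_{j+1}-h_j\ne0.$$
Applying (5) to $n$ consecutive terms of a progression in $S$ with difference $\delta$ gives $nM\le n|\delta|+C$ for all $n$. Hence $|\delta|\ge M$, and $|w\wedge e_j|=|w||\delta|\ge1$. ∎

## 3. The lower bound in Theorem 1

Let $m\ge4$. We show that $k\ge\max(5,m)$.

### Case 1: no $e_i$ is a step

By Lemma 1, all $t_i$ are periods, and hence so are all $u_i$. If $m$ were even, then $e_1=t_2-t_3+\dots+t_m$ would be a period, and so a step. Thus $m$ is odd and $m\ge5$.

Regroup (2) as
$$k=\sum_{\substack{1\le i<j\le m-1\\ i\text{ odd},\ j\text{ even}}}u_i\wedge u_j.\tag{7}$$
Indeed, on expanding, each $e_a\wedge e_b$ with $1\le a<b\le m$ occurs exactly once: $i$ is the odd member of $\{a-1,a\}$ and $j$ is the even member of $\{b-1,b\}$. The remaining terms have the form $e_a\wedge e_a=0$. The sum (7) has $(m^2-1)/8$ terms. They are positive, and they are integers by Lemma 2.

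By Lemma 2 again, $3$ divides $u_a\wedge u_b$ for some $1\le a<b\le5$. Replacing $(a,b)$ by $(b,a+m)$ preserves this determinant and changes the parity of $b-a$. So we may assume that $b-a$ is odd, with $0<b-a<m$. Relabel the vertices cyclically so that $a=1$. Then $u_a\wedge u_b$ is a term of (7), and it is at least $3$. Therefore
$$k\ge\frac{m^2-1}{8}+2=m+\frac{(m-3)(m-5)}8\ge m\ge5.$$

### Case 2: some $e_i$ is a step

Relabel so that $e_1$ is a step. By Lemma 3, $e_1\wedge e_j\ge1$ for $2\le j\le m$. The other terms of (2) are positive, so $k>m-1$, that is, $k\ge m$.

It remains to exclude $k=m=4$. In that case none of $e_2,e_3,e_4$ is a step, since otherwise Lemma 3 would make five terms of (2) at least $1$. So $t_2,t_3,t_4$ are periods, and hence so are $u_2$ and $u_3$. Formula (2) reads
$$4=e_1\wedge e_2+e_1\wedge e_3+e_1\wedge e_4+u_2\wedge u_3.$$
By Lemmas 2 and 3, each term is at least $1$, so each equals $1$. The nonzero period $w=u_2-u_3=e_2-e_4$ then satisfies $e_1\wedge w=0$. Lemma 3 applies to $w$ and gives
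$$1\le w\wedge e_4=e_2\wedge e_4<u_2\wedge u_3=1,$$
a contradiction. ∎

## 4. Multiplicity five is attained

Let $X$ be a lattice and suppose that (3) holds for every $i$ and $\ell$. Then the number of tiles covering a point does not change when it crosses an edge at a generic point. This number is therefore constant outside the tile boundaries, and it equals $\operatorname{area}(P)/\det X$.

Since $G_i=G_{i+m}+t_i$, condition (3) is automatic whenever $t_i\in X$.

**The octagon.** Take the vertices $(2,-1),(2,1),(1,3),(-1,3)$ and their negatives. Let $X$ be the lattice generated by $a=(2,0)$ and $b=(\frac32,2)$.

For the three pairs of non-horizontal edges, the vectors $t_i$ are $2a$, $2b$ and $2b-3a$, up to sign. The translates of the top edge cover the horizontal lines at odd integer heights exactly once, apart from endpoints. So do the translates of the bottom edge. Thus (3) holds, and the multiplicity is $20/4=5$.

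**The decagon.** Take $X=\mathbb Z^2$ and the vertices
$$\left(-\tfrac35,-\tfrac54\right),\quad\left(\tfrac35,-\tfrac34\right),\quad\left(\tfrac75,-\tfrac14\right),\quad\left(\tfrac85,\tfrac14\right),\quad\left(\tfrac75,\tfrac34\right)$$
and their negatives. The vectors $t_1,\dots,t_5$ are $(0,-2),(2,-1),(3,0),(3,1),(2,2)$, all in $X$.

The edge vectors are $e_i=(c_i/5,1/2)$ with $(c_1,\dots,c_5)=(6,4,1,-1,-4)$. So the decagon is convex, and its area is $\sum_{i<j}(c_i-c_j)/10=5$. The multiplicity is again $5$.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We use a variant of the classical cubic bound for the area of a convex lattice polygon (compare Andrews [2]).

**Lemma 4.** *Let $Q$ be a centrally symmetric convex $2n$-gon of area $A$ whose consecutive edge vectors satisfy $|a_i\wedge a_{i+1}|\ge1$. Then $A\ge n^3/(8\pi)$.*

*Proof.* Centre $Q$ at the origin and choose $p,q\in Q$ maximizing $p\wedge q$. Then $Q$ contains $\operatorname{conv}(\pm p,\pm q)$ and lies in the parallelogram $\{\alpha p+\beta q:|\alpha|,|\beta|\le1\}$, whose area is therefore at most $2A$. Apply an area-preserving linear map that makes this parallelogram a square. Comparing perimeters shows that $L=\sum_{i=1}^n|a_i|$ satisfies $L^2\le8A$.

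Let $\theta_i$ be the angle between $a_i$ and $a_{i+1}$. Then $\theta_1+\dots+\theta_n=\pi$ and $1\le|a_i||a_{i+1}|\theta_i$. Multiplying these $n$ inequalities and using the AM–GM inequality gives
$$1\le(L/n)^2(\pi/n)\le8\pi A/n^3.\qquad∎$$

**Lower bound.** Normalize a $k$-fold tiling as in Section 2. By Lemma 1, one of the following holds for some $n\ge m/2\ge2$.

- *There are $n$ steps among $e_1,\dots,e_m$.* Let $Q$ be the Minkowski sum of the corresponding edges. It has area at most $k$, and it satisfies the hypothesis of Lemma 4 by Lemma 3.
- *There are $n$ periods among $t_1,\dots,t_m$.* These vectors and their negatives are midpoints of distinct edges of $2P$. Their convex hull $Q$ is therefore a $2n$-gon of area at most $4k$. Its edge vectors are periods, so it satisfies the hypothesis of Lemma 4 by Lemma 2.

In both cases $4k\ge(m/2)^3/(8\pi)$, that is, $k\ge m^3/(256\pi)$.

**Upper bound.** Put $r=\lceil\sqrt{3m}\,\rceil$, so that $r^2\le5m$ for $m\ge4$. The set $\{1,\dots,r\}^2$ contains at least
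$$r^2\Big(1-\sum_{d\ge2}d^{-2}\Big)\ge r^2/3\ge m$$
primitive vectors, and these are pairwise non-parallel. Let $P=-P$ have $m$ of them, and their negatives, as edge vectors. Each $t_i=v_{i+1}-v_{i+m}$ is a sum of edge vectors, so it lies in $\mathbb Z^2$. By Section 4, $P+\mathbb Z^2$ is a tiling of multiplicity
$$\operatorname{area}(P)\le\binom m2r^2\le3m^3.\qquad∎$$

## Appendix: reduction to centrally symmetric polygons

Let $D+X$ be a $k$-fold tiling by a convex domain, with $0\in X$ and $\operatorname{area}(D)=k$. Estimate (1) holds for any shape of tile.

*$D$ is a polygon.* Every $p\in\partial D$ lies in $\partial D+x$ for some nonzero $x\in X$. Otherwise the covering number would differ on the two sides of $\partial D$ near $p$. Only finitely many $x$ occur. Fix one, take it to be vertical, and write
$$D=\{(s,y):a\le s\le b,\ g_-(s)\le y\le g_+(s)\}.$$
If $p=(s,y)$ and $p-x$ both lie in $\partial D$, then $s\in\{a,b\}$ or $g_+(s)-g_-(s)=|x|$. The functions $g_+$ and $-g_-$ are concave. So the solutions of this equation in $(a,b)$ are either at most two points, or an interval on which both functions are affine. Hence $\partial D$ is covered by finitely many lines, and $D$ is a polygon.

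*$D$ is centrally symmetric.* Let $G$ be an edge, and let $G'$ be the edge or vertex on the opposite parallel supporting line. By the crossing argument for (3), the translates of $G$ and those of $G'$ have the same total length inside a square of side $N$. By (1), these totals are $|G|N^2+O(N)$ and $|G'|N^2+O(N)$. So every edge has an opposite parallel edge of equal length, and $D$ is centrally symmetric. ∎
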